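# Global regularity of three-dimensional Navier–Stokes flow outside obstacles of arbitrarily small total radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional incompressible Navier–Stokes equations with the no-slip condition in an arbitrary open set, for an initial velocity and a force of any size. We show that, for every $\varepsilon>0$, one can place in the fluid finitely many fixed balls, whose radii add up to less than $\varepsilon$, so that the flow around them is a strong solution for all time. As $\varepsilon\to0$ a subsequence of these flows converges to a Leray–Hopf solution in the original domain. Global regularity is therefore a dense property with respect to the domain. We also construct a single countable family of balls, of total radius less than $\varepsilon$, outside which the equations have a global strong solution for an open dense set of data.

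## 1. Introduction

When a three-dimensional viscous flow loses its regularity, one may ask whether an arbitrarily small change in the problem would have prevented this. For a given fluid there are three things that can be changed without altering the equations: the force, the initial velocity, and the region that the fluid occupies. This paper answers the question for the last of these.

Let $\Omega\subset\mathbb R^3$ be a nonempty open set, possibly the whole space. The velocity $u$ and pressure $p$ of a fluid of viscosity $\nu$ satisfy

$$\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0\qquad\text{in }\Omega\times(0,\infty),\tag{1}$$

$$u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .\tag{2}$$

Global weak solutions were constructed by Leray (1934) and Hopf (1951). Strong solutions exist for a short time, or for all time if the data are small (see Sohr 2001). They need not be global. OpenAI (2026) constructed a smooth force that produces a singularity in finite time, and Lei & Ren (2026) gave a simplified proof, with a compactly supported force and a fluid initially at rest. Cao, Chi & Nie (2026) deduced that forces producing blow-up are dense in certain weak norms.

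In the other direction, Fursikov (1980) and Sohr & von Wahl (1987) showed that the forces for which a strong solution exists on a given time interval are also dense in weak norms. In the latter paper the norm is that of $L^s(0,T;L^q)$ with $2/s+3/q>4$. To our knowledge, the corresponding density questions for the domain, and for the initial velocity in $H^1$, have remained open. Thin domains give global regularity for some large data (Raugel & Sell 1993), but a given domain cannot be approximated by thin ones. Other known mechanisms change the equations, either by a nonlinear damping (Röckner & Zhang 2009; Hajduk & Robinson 2017) or by transport noise (Flandoli & Luo 2021; Agresti 2026).

Work on small obstacles has mainly been concerned with identifying the limit flow. A single shrinking obstacle disappears in the limit (see Lacave 2015 and the references there), while many obstacles of critical size produce a Brinkman friction term. The latter effect was found for the Laplacian by Cioranescu & Murat (1982), for steady flows by Allaire (1991) and Desvillettes, Golse & Ricci (2008), and for weak solutions of (1) by Feireisl, Namlyeyeva & Nečasová (2016).

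Here we use small obstacles to produce regularity. Given $\Omega$, $u_0$, $f$ and $\varepsilon>0$, we find finitely many disjoint closed balls $B_i\subset\Omega$, with radii $r_i$ satisfying

$$\sum_i r_i<\varepsilon ,$$

such that (1)–(2) has a global strong solution in $\Omega\setminus\bigcup_iB_i$ (Theorem 2). The viscosity and the force are unchanged. The initial velocity must vanish on the balls, so we replace it by the nearest field that does. This moves it by less than $\varepsilon$ in $H^1$, and not at all if the fluid starts from rest. Repeating the construction gives one countable family of balls that works for an open dense set of data, and in particular for an open dense set of initial velocities when $f=0$ (Theorem 3).

The sum of the radii is a natural measure of size, since the singular set of a suitable weak solution has one-dimensional measure zero (Caffarelli, Kohn & Nirenberg 1982). Covering that set by obstacles does not give a proof, however, because the obstacles change the flow and new singularities may appear elsewhere. We instead let the flow determine its own obstacle. We add to (1) a friction $M(x)u$, independent of time, and require that

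$$M(x)=\eta\int|u(x,t)|^4\,dt+\kappa\int\big(|u(x,t)|-K\big)_+^4\,dt .$$

For a suitable absolute constant $\kappa$ the second term makes the flow regular, whatever the value of $K$. The first term has integral $O(\eta^{1/3})$, and its presence forces the integral of the second to vanish as $K\to\infty$. We then replace the friction by balls of total radius close to $\frac1{6\pi}\int M$.

Several of the tools are known. Fractional time derivatives were used for (1) by Lions (1959), and testing a parabolic equation with the Hilbert transform in time is due to Kaplan (1966). The threshold $K$ plays the same role as in the tamed equations of Röckner & Zhang (2009). Lemma 12 is a quantitative relative of the $L^4$ energy equality of Lions (1960), and rests on a locality property of the energy flux like that of Cheskidov, Constantin, Friedlander & Shvydkoy (2008), here in the time frequency. The domain-independent $L^8(L^4)$ theory is that of Sohr (2001). Dashti & Robinson (2011) combined bounds uniform in the size of a body with the regularity of the limit flow in order to continue those bounds in time, for one disc in the plane.

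Section 2 fixes a functional setting that covers both obstacles and friction. In Section 3 we show that a friction can be approximated by balls, and in Section 4 that global strong solutions survive such an approximation. Section 5, which is the core of the argument, constructs the friction. The main results are stated and proved in Section 6.

## 2. Preliminaries

Replacing $u(x,t)$ by $\nu^{-1}u(x,t/\nu)$, we take $\nu=1$. All fields are extended by zero to $\mathbb R^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^3)$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$. The letter $c$ denotes absolute constants. For $v\in H^1(\mathbb R^3)$,

$$\|v\|_6\le c\|\nabla v\|,\qquad \|v\|_4\le c\|v\|^{1/4}\|\nabla v\|^{3/4}.\tag{3}$$

Let $\mathcal V(\Omega)$ be the space of smooth divergence-free fields with compact support in $\Omega$, and $V(\Omega)$ its closure in $H^1$. Forces are taken in the separable space

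$$\mathcal F=L^1(0,\infty;L^2)\cap L^2(0,\infty;L^2).$$

With $b(u,v,w)=((u\cdot\nabla)v,w)$ and $(\nabla w)_{ij}=\partial_iw_j$, we have

$$b(u,v,w)=-b(u,w,v)=-(u\otimes v,\nabla w)\qquad\text{for }u\in V(\mathbb R^3),\ v,w\in H^1.\tag{4}$$

An *obstacle in $\Omega$* is a finite, possibly empty, union $\mathcal B$ of disjoint closed balls contained in $\Omega$. We write $r(\mathcal B)$ for the sum of their radii.

**Lemma 1.** *If $\mathcal B$ is an obstacle in $\Omega$, then $V(\Omega\setminus\mathcal B)=\{v\in V(\Omega):v=0\text{ a.e. in }\mathcal B\}$.*

*Proof.* One inclusion is clear. For the other, let $v\in V(\Omega)$ vanish on $\mathcal B$. If $v$ has compact support in $\Omega$, choose a bounded smooth open set $\Omega'\subset\Omega$ containing $\mathcal B$ and this support. Then $v$ is a divergence-free element of $H_0^1(\Omega'\setminus\mathcal B)$. On a bounded Lipschitz set such fields belong to $V$ (Temam 1977, Theorem I.1.6).

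In general, take $\varphi_j\in\mathcal V(\Omega)$ converging to $v$. Enclose the balls $B_i$ of $\mathcal B$ in disjoint concentric open balls $B_i'\Subset\Omega$. The field $\varphi_j$ has no flux through $\partial B_i$. Solving a Stokes problem in the shell therefore extends $\varphi_j|_{B_i}$ to a divergence-free element of $H_0^1(B'_i)$, with norm bounded by a fixed multiple of $\|\varphi_j\|_{H^1(B_i)}$. These norms tend to zero. Subtracting the extensions from $\varphi_j$ reduces the claim to the first case. ∎

By a *pair* we mean $\mathfrak p=(W,M)$, where $W$ is a closed subspace of $V(\mathbb R^3)$ and $0\le M\in L^{3/2}(\mathbb R^3)$. We identify an open set $\Omega$ with the pair $(V(\Omega),0)$. For any pair set

$$a(u,v)=(\nabla u,\nabla v)+\int M\,u\cdot v\,dx,\qquad \tilde a(u,v)=(u,v)+a(u,v).$$

By (3), $\tilde a$ is an inner product equivalent to that of $H^1$, and $\tilde a(v,v)\ge\|v\|_{H^1}^2$. Let $H$ be the closure of $W$ in $L^2$, and $P$ the orthogonal projection onto $H$. Let $A$ be the nonnegative self-adjoint operator on $H$ defined by $a$, so that $D(A^{1/2})=W$ and $\|A^{1/2}v\|^2=a(v,v)$.

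For $0<T\le\infty$ let $X_T=L^8(0,T;L^4)$, and write $X=X_\infty$. Let $w\in W$ and $f\in\mathcal F$. A *strong solution for $\mathfrak p$ on $(0,T)$ with data $(w,f)$* is a function $u\in X_T$ which belongs to $L^2(0,T';W)\cap C([0,T'];H)$ for every finite $T'\le T$ and satisfies

$$\frac{d}{dt}(u,\varphi)+a(u,\varphi)+b(u,u,\varphi)=(f,\varphi)\quad\text{for all }\varphi\in W,\qquad u(0)=w.\tag{5}$$

It is *global* if $T=\infty$. Since $u\otimes u\in L^4(0,T;L^2)$, we have $u'\in L^2(0,T';W^*)$, and the energy equality holds. Hence

$$\|u(t)\|\le\|w\|+\int_0^t\|f\|,\qquad 2\int_0^ta(u,u)\le\Big(\|w\|+\int_0^t\|f\|\Big)^2.\tag{6}$$

For the pair $\Omega$ this is the usual notion of a strong solution of (1)–(2), because $L^8(L^4)$ is a Serrin class. We recall two consequences, which are not needed in the proofs (Sohr 2001, Sections V.1.5 and V.1.8). A strong solution coincides with every weak solution that has the same data and satisfies the energy inequality. If $\partial\Omega$ is smooth and compact, and $f$ is smooth with compact support, then a strong solution is smooth up to the boundary for $t>0$.

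For $G\in L^4(0,T;L^2)$, the linear problem

$$\frac d{dt}(y,\varphi)+a(y,\varphi)=(f,\varphi)+(G,\nabla\varphi)\quad\text{for all }\varphi\in W,\qquad y(0)=w,$$

has a unique solution in $L^2(0,T';W)\cap C([0,T'];H)$. We write it as $y=S(w,f)+LG$. By (4), a function $u\in X_T$ is a strong solution if and only if

$$u=S(w,f)+L(u\otimes u).\tag{7}$$

## 3. Properties of the resolvent

In this section we define what it means for two pairs to be close, and show that a friction is close to a suitable obstacle. For $g\in H^{-1}(\mathbb R^3)$ let $Rg\in W$ solve

$$\tilde a(Rg,\varphi)=\langle g,\varphi\rangle\quad\text{for all }\varphi\in W .$$

Then

$$\|Rg\|_{H^1}^2\le\tilde a(Rg,Rg)=\langle g,Rg\rangle\le\|g\|_{H^{-1}}^2.\tag{8}$$

On $L^2$ the operator $R=(I+A)^{-1}P$ is self-adjoint, with spectrum in $[0,1]$. For $u_0\in H^1$ put $\Pi u_0=R(u_0-\Delta u_0)$, so that

$$\tilde a(\Pi u_0,\varphi)=(u_0,\varphi)_{H^1}\quad\text{for }\varphi\in W,\qquad \tilde a(\Pi u_0,\Pi u_0)\le\|u_0\|^2_{H^1}.\tag{9}$$

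When $M=0$, $\Pi$ is the $H^1$-orthogonal projection onto $W$.

Objects attached to a pair $\mathfrak p_n$ carry the index $n$. We say that $\mathfrak p_n\to\mathfrak p$ if $R_ng\to Rg$ in $L^2$ for every $g\in L^2$. This is equivalent to convergence of the forms in the sense of Mosco (1994). For open sets it says that solutions of the Stokes resolvent problem converge. Fix a sequence $(g_k)$ dense in the unit ball of $L^2$. Then the convergence is induced by the pseudometric

$$d(\mathfrak p,\mathfrak p')=\sum_{k\ge1}2^{-k}\|(R-R')g_k\|.$$

Suppose that $\mathfrak p_n\to\mathfrak p$. By (8) and density, $R_ng\to Rg$ strongly in $L^2$ and weakly in $H^1$ for every $g\in H^{-1}$. If the limit has $M=0$, then also

$$\limsup\|R_ng\|_{H^1}^2\le\langle g,Rg\rangle=\|Rg\|^2_{H^1}.$$

Thus, for every $u_0\in H^1$,

$$\Pi_nu_0\to\Pi u_0\ \text{ in }L^2,\quad\text{and in }H^1\text{ if the limit pair has }M=0.\tag{10}$$

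**Lemma 2.** *Assume that $W_n\subset W$. Suppose that for each $\varphi$ in a dense subset of $W$ there are $\varphi_n\in W_n$, converging to $\varphi$ in $L^2$, with the following property. Whenever, along a subsequence, $v_n\in W_n$ converges weakly to $v$ in $H^1$ and $\tilde a_n(v_n,v_n)$ is bounded, we have $a_n(v_n,\varphi_n)\to a(v,\varphi)$. Then $\mathfrak p_n\to\mathfrak p$.*

*Proof.* Let $g_n\rightharpoonup g$ in $L^2$ and $v_n=R_ng_n$. By (8), $\tilde a_n(v_n,v_n)$ is bounded. Any weak limit point $v$ lies in $W$. Passing to the limit in $\tilde a_n(v_n,\varphi_n)=(g_n,\varphi_n)$ gives $v=Rg$. Hence $R_ng_n\rightharpoonup Rg$.

Apply this first to a constant sequence $g$, and then to the sequence $R_ng$. We obtain $R_ng\rightharpoonup Rg$ and

$$\|R_ng\|^2=(R_nR_ng,g)\to(RRg,g)=\|Rg\|^2 .$$

The convergence is therefore strong. ∎

**Lemma 3.** *Let $M_n,M\in L^1\cap L^{3/2}$ be nonnegative, with $M_n\to M$ in $L^1$. Then $(V(\Omega),M_n)\to(V(\Omega),M)$.*

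*Proof.* We use Lemma 2 with $\varphi_n=\varphi\in\mathcal V(\Omega)$. Since $|\sqrt{M_n}-\sqrt M|^2\le|M_n-M|$, we have $\sqrt{M_n}\to\sqrt M$ in $L^2$. The fields $\sqrt{M_n}\,v_n$ are bounded in $L^2$ and converge to $\sqrt M\,v$ as distributions, hence weakly in $L^2$. Therefore $(\sqrt{M_n}\,v_n,\sqrt{M_n}\,\varphi)\to\int Mv\cdot\varphi$. ∎

The next lemma is Brinkman's law (Allaire 1991; Desvillettes et al 2008). We include the proof, since we need unequal radii and an arbitrary open set.

**Lemma 4.** *Let $0\le M\in C_c(\Omega)$. For $h>0$ let $x_i$ run over the points of $h\mathbb Z^3$ at which $M>0$. Let $\mathcal B_h$ be the union of the closed balls $B_i$ with centres $x_i$ and radii $r_i=h^3M(x_i)/6\pi$. Then $\mathcal B_h$ is an obstacle in $\Omega$ for small $h$, and as $h\to0$,*

$$r(\mathcal B_h)\to\frac1{6\pi}\int M\,dx,\qquad \Omega\setminus\mathcal B_h\to(V(\Omega),M).$$

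*Proof.* Only the last assertion needs proof. Fix $\varphi\in\mathcal V(\Omega)$, and let $C$ denote constants independent of $h$ and $i$. There are at most $Ch^{-3}$ balls, and $r_i\le Ch^3$. Let $\chi$ be smooth, supported in $\{|y|<1/2\}$, and equal to $1$ on $\{|y|\le1/4\}$.

Write $y=x-x_i$ and $e_i=\varphi(x_i)$. For $|y|>r_i$ set

$$\Psi_i=\Big(\frac{3r_i}{4|y|}-\frac{r_i^3}{4|y|^3}\Big)\,e_i\times y,\qquad q_i=\frac{3r_i}{2}\,\frac{e_i\cdot y}{|y|^3}.$$

In $B_i$ set $\Psi_i=\frac12e_i\times y$ and $q_i=0$. Then $U_i=\operatorname{curl}\Psi_i$ is the Stokes flow of a translating sphere. It is Lipschitz, it equals $e_i$ in $B_i$, and

$$-\Delta U_i+\nabla q_i=\frac3{2r_i}\,e_i\,\sigma_i\quad\text{in }\mathbb R^3,$$

where $\sigma_i$ is surface measure on $\partial B_i$. Put $w_i=\operatorname{curl}(\chi(y/h)\Psi_i)$. For small $h$,

$$-\Delta w_i+\nabla\big(\chi(y/h)q_i\big)=\frac3{2r_i}\,e_i\,\sigma_i-k_i,\tag{11}$$

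where $k_i$ is supported in $\{h/4\le|y|<h/2\}$ and $|k_i|\le Cr_ih^{-3}\le C$. The left-hand side of (11) has integral zero, so

$$\int k_i\,dx=6\pi r_ie_i=h^3M(x_i)\varphi(x_i).$$

Consequently $k^h=\sum_ik_i$ is uniformly bounded, is supported in a fixed compact set, and converges weakly in $L^2$ to $M\varphi$. Also $|w_i|\le Cr_i/|y|$, which gives $\|\sum_iw_i\|^2\le Ch^4$.

To remove the variation of $\varphi$ over $B_i$, let

$$\Theta_i=\Big(\int_0^1s\,\big(\varphi(x_i+sy)-e_i\big)\,ds\Big)\times y,\qquad z_i=\operatorname{curl}\big(\chi(y/4r_i)\,\Theta_i\big).$$

Since $\varphi$ is divergence-free, $\operatorname{curl}\Theta_i=\varphi-e_i$. Moreover $|\nabla^l\Theta_i|\le C|y|^{2-l}$ for $l=0,1,2$ and $|y|\le1$. Hence $z_i=\varphi-e_i$ in $B_i$, and $\|\sum_iz_i\|_{H^1}^2\le C\sum_ir_i^3\to0$.

The field $\varphi_h=\varphi-\sum_i(w_i+z_i)$ is Lipschitz and divergence-free, has compact support in $\Omega$, and vanishes on $\mathcal B_h$. By mollification and Lemma 1 it belongs to $V(\Omega\setminus\mathcal B_h)$. It converges to $\varphi$ in $L^2$.

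Now let $v_h\in V(\Omega\setminus\mathcal B_h)$ converge weakly in $H^1$, and hence strongly in $L^2_{\rm loc}$, to $v$. Testing (11) with elements of $\mathcal V(\Omega\setminus\mathcal B_h)$ and using density, we find $(\nabla w_i,\nabla v_h)=-(k_i,v_h)$. Therefore

$$(\nabla\varphi_h,\nabla v_h)=(\nabla\varphi,\nabla v_h)+(k^h,v_h)+o(1)\to(\nabla\varphi,\nabla v)+\int M\varphi\cdot v\,dx,$$

and Lemma 2 applies. ∎

## 4. Uniform bounds and stability of strong solutions

The constants in elliptic estimates for $\Omega\setminus\mathcal B_h$ depend on $h$. We therefore use only the spectral theorem and (3), which do not depend on the pair.

**Lemma 5.** *There is an absolute constant $c_0$ such that, for every pair and every $T\le\infty$,*

$$\|LG\|_{X_T}\le c_0\|G\|_{L^4(0,T;L^2)}.\tag{12}$$

*Moreover, if $y=S(w,f)$ and $\alpha\ge\|w\|+\|f\|_{L^1(0,\infty;L^2)}$, then*

$$\|y\|_X^2\le c\,\alpha\,\big(a(w,w)^{1/2}+\|f\|_{L^2(0,\infty;L^2)}\big),\tag{13}$$

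$$\|y\|^2_{L^8(T,\infty;L^4)}\le c\,\alpha\,\big(\alpha T^{-1/2}+\|f\|_{L^2(T/2,\infty;L^2)}\big)\qquad(0<T<\infty).\tag{14}$$

*Proof.* For a matrix field $G\in L^2$ and $t>0$, define $E_tG\in H$ by $(E_tG,\varphi)=(G,\nabla e^{-tA}\varphi)$ for $\varphi\in H$. We have

$$\|\nabla e^{-tA}\varphi\|\le\|A^{1/2}e^{-tA}\varphi\|\le t^{-1/2}\|\varphi\|,\qquad E_t=e^{-tA/2}E_{t/2}.$$

Hence $\|E_tG\|\le t^{-1/2}\|G\|$ and $\|\nabla E_tG\|\le2t^{-1}\|G\|$. By (3), $\|E_tG\|_4\le ct^{-7/8}\|G\|$. Since $LG(t)=\int_0^tE_{t-s}G(s)\,ds$, the Hardy–Littlewood–Sobolev inequality gives (12).

The function $y$ satisfies (6). Testing its equation with $Ay$ gives

$$a(y(t),y(t))\le a(y(s),y(s))+\int_s^t\|f\|^2\qquad(0\le s\le t).\tag{15}$$

By (3) and (6), for every $T\ge0$,

$$\int_T^\infty\|y\|_4^8\le c\int_T^\infty\|y\|^2a(y,y)^3\le c\,\alpha^4\sup_{t\ge T}a(y(t),y(t))^2 .$$

Taking $T=s=0$ gives (13). For (14), use (6) to choose $s\in(T/2,T)$ with $a(y(s),y(s))\le\alpha^2/T$, and apply (15). ∎

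The first consequence is a uniform version of Leray's eventual regularity.

**Lemma 6.** *For $u_0\in H^1$ and $f\in\mathcal F$ there is a finite $T$, independent of the pair, with the following property. If a pair has a strong solution on $(0,T)$ with data $(\Pi u_0,f)$, then it has a global one.*

*Proof.* Let $\alpha=\|u_0\|_{H^1}+\|f\|_{L^1(0,\infty;L^2)}$. By (6) and (9) there is $s\in(T/2,T)$ such that $u(s)\in W$ and

$$a(u(s),u(s))\le\alpha^2/T,\qquad \|u(s)\|+\|f\|_{L^1(s,\infty;L^2)}\le\alpha .$$

By (13), $\|S(u(s),f(s+\cdot))\|_X\le1/(8c_0)$ once $T$ is large in terms of $\alpha$ and $f$. By (12), equation (7) with these data can then be solved by contraction in the ball of radius $1/(4c_0)$ in $X$. This continues $u|_{(0,s)}$ to all times. ∎

**Lemma 7.** *Let $\mathfrak p_n\to\mathfrak p$, $u_{0,n}\to u_0$ in $H^1$, $f_n\to f$ in $\mathcal F$, and $G_n\to G$ in $L^4(0,\infty;L^2)$. Then*

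$$S_n(\Pi_nu_{0,n},f_n)\to S(\Pi u_0,f)\quad\text{and}\quad L_nG_n\to LG\qquad\text{in }X.$$

*Proof.* By (9), (12) and (13), we may assume that the data do not depend on $n$, and that $G$ is smooth with compact support. Then $L_nG=S_n(0,-\nabla\cdot G)$, so it is enough to consider $y_n=S_n(\Pi_nu_0,f)$ and $y=S(\Pi u_0,f)$.

For $t>0$ we have $e^{-tA_n}P_n=\theta_t(R_n)$, where $\theta_t(s)=e^{t-t/s}$ for $s>0$ and $\theta_t(0)=0$. The function $\theta_t$ is continuous on $[0,1]$. Approximating it by polynomials shows that $\theta_t(R_n)\to\theta_t(R)$ strongly. Duhamel's formula and (10) now give $y_n(t)\to y(t)$ in $L^2$ for each $t$.

By (6), (9) and (15), $y_n$ is bounded in $L^\infty(0,\infty;H^1)$. Thus (3) and dominated convergence give $y_n\to y$ in $X_T$ for every finite $T$. The remaining interval is controlled, uniformly in $n$, by (14). ∎

**Lemma 8.** *Let $\mathfrak p_n\to\mathfrak p$, $u_{0,n}\to u_0$ in $H^1$, and $f_n\to f$ in $\mathcal F$. Suppose that $\mathfrak p$ has a global strong solution $u$ with data $(\Pi u_0,f)$. Then, for all large $n$, $\mathfrak p_n$ has a global strong solution $u_n$ with data $(\Pi_nu_{0,n},f_n)$, and $u_n\to u$ in $X$.*

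*Proof.* By Lemma 7 and (7),

$$\rho_n=S_n(\Pi_nu_{0,n},f_n)+L_n(u\otimes u)-u\to0\quad\text{in }X.$$

The function $u+z$ is the required solution if $z\in X$ satisfies

$$z=\rho_n+\Lambda_nz+L_n(z\otimes z),\qquad\Lambda_nz=L_n(u\otimes z+z\otimes u).\tag{16}$$

Divide $(0,\infty)$ into consecutive intervals $I_1,\dots,I_J$ such that $\|u\|_{L^8(I_j;L^4)}\le1/(8c_0)$. Give $X$ the equivalent norm

$$\|z\|_*=\max_j4^{-j}\|z\|_{L^8(I_j;L^4)}.$$

Applying (12) up to the right endpoint of $I_j$, we obtain

$$\|\Lambda_nz\|_{L^8(I_j;L^4)}\le\frac14\sum_{i\le j}\|z\|_{L^8(I_i;L^4)}\le\frac{4^j}3\|z\|_* .$$

Thus $\|\Lambda_nz\|_*\le\frac13\|z\|_*$. Also $\|L_n(z\otimes z')\|_*\le C_J\|z\|_*\|z'\|_*$, with $C_J$ independent of $n$. For large $n$ the right-hand side of (16) is therefore a contraction of the ball $\{\|z\|_*\le2\|\rho_n\|_*\}$ into itself. ∎

The same estimate, applied to $u-\tilde u=L(u\otimes(u-\tilde u)+(u-\tilde u)\otimes\tilde u)$, shows that strong solutions are unique for every pair.

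## 5. Regularity under a time-independent friction

The aim of this section is the following result.

**Theorem 1.** *Let $u_0\in V(\Omega)$, $f\in\mathcal F$ and $\delta>0$. There is a nonnegative $M\in L^1\cap L^{3/2}$, vanishing outside $\Omega$ and satisfying $\int M\,dx<\delta$, such that the pair $(V(\Omega),M)$ has a global strong solution with data $(\Pi u_0,f)$.*

We construct $M$ for a Galerkin approximation, prove estimates that are uniform in its dimension, and then pass to the limit. Fix $T$ as in Lemma 6. In this section $C$ denotes constants that depend only on $u_0$, $f$ and $T$. Any further dependence is shown by a subscript.

Let $\hat\phi(\tau)$ denote the unitary Fourier transform in time. The embedding $\dot H^{1/4}(\mathbb R)\subset L^4(\mathbb R)$ and the Cauchy–Schwarz inequality give an absolute constant $c_1$ such that

$$\|\phi\|^2_{L^4(\mathbb R)}\le c_1\|\phi\|_{L^2(\mathbb R)}\,\big\||\tau|^{1/2}\hat\phi\big\|_{L^2(\mathbb R)}\qquad\text{for }\phi\in H^{1/2}(\mathbb R;\mathbb R^3).\tag{17}$$

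We set $\kappa=(64c_1)^2$. The parameters $\eta\in(0,1]$ and $K\ge1$ will be chosen at the end.

Let $\psi_1,\psi_2,\ldots\in\mathcal V(\Omega)$ have dense span in $V(\Omega)$, and let $W_m$ be the span of the first $m$ of them. For a pair $(W_m,M)$ put $\xi=\Pi u_0\in W_m$, and define $v:\mathbb R\to W_m$ as follows. Let $v=0$ for $t\le-1$, and $v=(1+t)\xi$ for $-1\le t\le0$. For $t>0$ let $v$ solve

$$(v',\varphi)+a(v,\varphi)+b(v,v,\varphi)=\big(f\mathbf 1_{t<T}-v\mathbf 1_{t>T},\varphi\big)\quad\text{for }\varphi\in W_m,\qquad v(0)=\xi.\tag{18}$$

On $(0,T)$ this is the Galerkin approximation of (5). The extension to $\mathbb R$ allows us to use the Fourier transform. Taking $\varphi=v$ and using (9), we see that $v$ exists for all time and that

$$\|v(t)\|\le Ce^{-(t-T)_+}.\tag{19}$$

Since $W_m$ has finite dimension, it follows that $v\in H^1(\mathbb R;W_m)$.

**Lemma 9.** *For every $m$ there is $0\le M\in C_c(\Omega)$ such that the corresponding $v$ satisfies*

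$$M(x)=\eta\int_{\mathbb R}|v(x,t)|^4\,dt+\kappa\int_{\mathbb R}\big(|v(x,t)|-K\big)_+^4\,dt .\tag{20}$$

*Proof.* Let $Q$ be the union of the supports of $\psi_1,\dots,\psi_m$. For $0\le M\in C(Q)$, extended by zero, let $\Phi(M)$ be the right-hand side of (20). It belongs to $C_c(\Omega)$ and vanishes outside $Q$.

Both $\xi$ and the coefficients of the system (18) depend continuously on $M$. Together with (19), this shows that $\Phi$ is a continuous map of the nonnegative cone of $C(Q)$ into itself. All norms on $W_m$ are equivalent, so (19) also shows that the functions $\Phi(M)$ are bounded and Lipschitz uniformly in $M$. The range of $\Phi$ is therefore relatively compact, and Schauder's theorem gives a fixed point. ∎

From now on $M$ and $v$ are as in Lemma 9. None of the constants below depends on $m$. For a function $w(x,t)$ we write

$$|w|_p(x)=\|w(x,\cdot)\|_{L^p(\mathbb R)},\qquad\|w\|_{p,p}=\|w\|_{L^p(\mathbb R^3\times\mathbb R)}.$$

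By (4), (9) and (18), for almost every $t\in\mathbb R$ and all $\varphi\in W_m$,

$$(v',\varphi)+\tilde a(v,\varphi)+b(v,v,\varphi)=(g,\varphi)+(G,\nabla\varphi),\tag{21}$$

where

$$g=\mathbf 1_{(-1,0)}\big(\xi+(1+t)u_0\big)+\mathbf 1_{(0,T)}(f+v),\qquad G=\mathbf 1_{(-1,0)}\big((1+t)\nabla u_0-(1+t)^2\xi\otimes\xi\big).$$

Since $\|\xi\|_{H^1}\le\|u_0\|_{H^1}$, we obtain from (3), (19) and an integration by parts in $t$ that

$$\|g\|_{2,2}+\|G\|_{2,2}\le C,\qquad\|\hat G(\tau)\|\le\frac C{1+|\tau|}.\tag{22}$$

For $w\in H^1(\mathbb R;W_m)$ define

$$D(w)^2=\int_{\mathbb R}\tilde a(w,w)\,dt,\qquad N(w)^2=\int_{\mathbb R}|\tau|\,\|\hat w(\tau)\|^2\,d\tau .$$

Let $\mathcal H$ be the Fourier multiplier in time with symbol $i\operatorname{sgn}\tau$. It maps $H^1(\mathbb R;W_m)$ to itself. Because $M$ does not depend on time, $\mathcal H$ preserves $D$ as well as $N$, and Plancherel's theorem gives

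$$\int(w',w)\,dt=0,\qquad\int\tilde a(w,\mathcal Hw)\,dt=0,\qquad\int(w',\mathcal Hw)\,dt=N(w)^2.\tag{23}$$

The next lemma explains the form of (20).

**Lemma 10.** *Let $\sigma>0$, and let $\beta(x,t)$ be a scalar function with $\sigma|\beta|_4^4\le M$. Then*

$$\|\beta w\|_{2,2}^2\le c_1\sigma^{-1/2}D(w)N(w)\qquad\text{for all }w\in H^1(\mathbb R;W_m).$$

*Proof.* We apply Hölder's inequality and (17) in time, for each fixed $x$:

$$\|\beta w\|_{2,2}^2\le\int|\beta|_4^2\,|w|_4^2\,dx\le c_1\sigma^{-1/2}\int M^{1/2}|w|_2\,\big\||\tau|^{1/2}\hat w(x,\cdot)\big\|_{L^2(\mathbb R)}\,dx .$$

The result follows from the Cauchy–Schwarz inequality, since $\|M^{1/2}w\|_{2,2}\le D(w)$. ∎

We now bound the integral of the first term in (20).

**Lemma 11.** *We have $D(v)\le C$, $N(v)\le C\eta^{-1/6}$ and $\eta\|v\|_{4,4}^4\le C\eta^{1/3}$.*

*Proof.* Taking $\varphi=v(t)$ in (21) and integrating gives $D(v)^2\le CD(v)$. Let $Y=\|v\|_{4,4}^4$, which is finite. Taking $\varphi=\mathcal Hv(t)$, and using (4), (22) and (23), we get

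$$N(v)^2\le\big(Y^{1/2}+C\big)D(v)\le C\big(1+Y^{1/2}\big).$$

On the other hand, Lemma 10 with $\beta=|v|$ and $\sigma=\eta$ gives

$$Y\le c_1\eta^{-1/2}D(v)N(v)\le C\eta^{-1/2}\big(1+Y^{1/4}\big).$$

Hence $Y\le C\eta^{-2/3}$, and the bound on $N(v)$ follows. ∎

The constant $\kappa$ is not small, so the second term in (20) needs a different argument. We show that the first term keeps most of the dissipation away from high time frequencies, uniformly in $K$.

For a function $w$ of time, let $w_0$ be its Fourier restriction to $\{|\tau|<1\}$. For $k\ge1$ let $w_k$ be its restriction to $\{2^{k-1}\le|\tau|<2^k\}$. If $\phi$ takes values in a Hilbert space and $\hat\phi$ is supported in $[-2^k,2^k]$, then Bernstein's inequality reads

$$\|\phi\|_{L^p(\mathbb R)}\le c\,2^{k(1/2-1/p)}\|\phi\|_{L^2(\mathbb R)},\qquad2\le p\le\infty .\tag{24}$$

**Lemma 12.** *There is a constant $C_\eta$, independent of $K$, such that for every integer $n\ge1$,*

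$$\iint_{\{|v|>K\}}|v|^4\,dx\,dt\le C_\eta\big(n^{-1/2}+2^{2n/3}K^{-2/3}\big).$$

*Proof.* Put

$$e_k^2=D(v_k)^2+2^k\|v_k\|_{2,2}^2,\qquad b_{jk}=\int_{\mathbb R}b(v,v_j,v_k)\,dt .$$

By Lemma 11, $\sum_ke_k^2\le2D(v)^2+2N(v)^2\le C_\eta$. By (4), $b_{jk}=-b_{kj}$.

Let $j\le k$. From (20) we have $|v|_4\le(M/\eta)^{1/4}$, and from (24) we have $|\nabla v_j|_4\le c2^{j/4}|\nabla v_j|_2$. Therefore

$$\begin{aligned}|b_{jk}|&\le\int|v|_4\,|\nabla v_j|_4\,|v_k|_2\,dx\le c\,\eta^{-1/4}2^{j/4}\int|\nabla v_j|_2\,M^{1/4}|v_k|_2\,dx\\&\le c\,\eta^{-1/4}2^{j/4}\,\|\nabla v_j\|_{2,2}\,\|M^{1/2}v_k\|_{2,2}^{1/2}\,\|v_k\|_{2,2}^{1/2}.\end{aligned}$$

Since $\|v_k\|_{2,2}\le2^{-k/2}e_k$, this and antisymmetry give

$$|b_{jk}|\le c\,\eta^{-1/4}\,2^{-|j-k|/4}e_je_k\qquad\text{for all }j,k\ge0.\tag{25}$$

Now take $\varphi=v_k(t)$ in (21) and integrate. The term with the time derivative vanishes, and $\int\tilde a(v,v_k)\,dt=D(v_k)^2$. By (22), $\|G_k\|_{2,2}\le C2^{-k/2}$. Hence

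$$D(v_k)^2\le-\sum_jb_{jk}+C2^{-k/2}e_k .$$

Multiply by $\omega_k=\min(k/n,1)$ and sum over $k$. The double series converges absolutely by (25), and antisymmetry gives

$$\sum_{j,k}\omega_kb_{jk}=\frac12\sum_{j,k}(\omega_k-\omega_j)b_{jk}.$$

Set $v^>=\sum_{k\ge n}v_k$. Since $|\omega_k-\omega_j|\le|k-j|/n$ and $\omega_k\le k/n$, we obtain

$$D(v^>)^2\le\sum_k\omega_kD(v_k)^2\le\frac{c\,\eta^{-1/4}}n\sum_{j,k}|j-k|\,2^{-|j-k|/4}e_je_k+\frac Cn\sum_kk\,2^{-k/2}e_k\le\frac{C_\eta}n .$$

As $N(v^>)\le N(v)$, Lemma 10 gives

$$\big\||v|\,v^>\big\|_{2,2}^2\le c_1\eta^{-1/2}D(v^>)N(v)\le C_\eta\,n^{-1/2}.\tag{26}$$

For $v^<=v-v^>$, (3) and (24) give $\|v^<\|_{6,6}\le c2^{n/3}D(v)\le C2^{n/3}$. On the set $\{|v|>K\}$ we have

$$|v|^4\le2|v|^2|v^>|^2+2K^{-2/3}|v|^{8/3}|v^<|^2 .$$

The integral of the first term is bounded by (26). By Hölder's inequality, that of the second is at most $2K^{-2/3}\|v\|_{4,4}^{8/3}\|v^<\|_{6,6}^2$. Lemma 11 completes the proof. ∎

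It remains to use the second term in (20) to obtain regularity.

**Lemma 13.** *For $2\le p<\infty$ we have $\|v\|_{L^p(\mathbb R;H^1)}\le C_{\eta,K,p}$.*

*Proof.* Write $\delta_hw=w(\cdot+h)-w$. Since $|e^{i\tau h}-1|^2\le\min(4,\tau^2h^2)\le2|\tau h|$, we have, using (22) for the second bound,

$$\|\delta_hw\|_{2,2}^2\le2|h|\,N(w)^2,\qquad\|\delta_hG\|_{2,2}^2\le C|h|.\tag{27}$$

Let $h>0$, $v^h=v(\cdot+h)$ and $w=\delta_hv$. Since $M$ is independent of time, subtracting (21) from its translate gives

$$(w',\varphi)+\tilde a(w,\varphi)=\big(v^h\otimes w+w\otimes v+\delta_hG,\nabla\varphi\big)+(\delta_hg,\varphi).$$

Take $\varphi=z(t)$, where $z=w+\mathcal Hw$, and integrate. By (23), the left-hand side becomes

$$Z^2=D(w)^2+N(w)^2 .$$

On the right-hand side, $\|\nabla z\|_{2,2}\le2Z$. By (22) and (27),

$$\Big|\int(\delta_hg,z)\,dt\Big|=\Big|\int(g,\delta_{-h}z)\,dt\Big|\le Ch^{1/2}Z .$$

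Next, $|v|\le K+(|v|-K)_+$. Lemma 10, with $\beta=(|v|-K)_+$ and $\sigma=\kappa$, gives

$$\big\||v|\,w\big\|_{2,2}\le K\|w\|_{2,2}+\big(c_1\kappa^{-1/2}\big)^{1/2}Z=K\|w\|_{2,2}+\tfrac18Z .$$

The same bound holds with $v^h$ in place of $v$, because $|\beta|_4$ is invariant under translation in time. Altogether,

$$Z^2\le\tfrac12Z^2+\big(4K\|w\|_{2,2}+Ch^{1/2}\big)Z .$$

By (27) and Lemma 11, $\|w\|_{2,2}\le C_\eta h^{1/2}$. Therefore $D(\delta_hv)\le C_{\eta,K}h^{1/2}$.

For $k\ge1$ take $h=2^{-k}$. Then $|e^{i\tau h}-1|$ is bounded below by a positive absolute constant on the support of $\hat v_k$. Hence $D(v_k)\le C_{\eta,K}2^{-k/2}$, and this also holds for $k=0$ by Lemma 11. By (24),

$$\|v_k\|_{L^p(\mathbb R;H^1)}\le C_{\eta,K}2^{-k/p},$$

and we sum over $k$. ∎

*Proof of Theorem 1.* Denote the objects constructed above by $M^m$, $v^m$ and $\xi^m$. By (20) and Lemmas 11 and 12,

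$$\int M^m\,dx\le C\eta^{1/3}+\kappa\,C_\eta\big(n^{-1/2}+2^{2n/3}K^{-2/3}\big).$$

Choose first $\eta$, then $n$, and then $K$, so that the right-hand side is at most $\delta/2$. These choices do not depend on $m$. By Minkowski's inequality, (3) and Lemma 13,

$$\|M^m\|_{3/2}\le(\eta+\kappa)\int_{\mathbb R}\|v^m\|_6^4\,dt\le C_{\eta,K}.$$

By Lemma 11, $v^m$ is bounded in $H^{1/2}(\mathbb R^4)$, and is therefore relatively compact in $L^2_{\rm loc}(\mathbb R^4)$. Along a subsequence we thus have

$$M^m\rightharpoonup M\ \text{in }L^{3/2},\qquad\xi^m\rightharpoonup\xi\ \text{in }V(\Omega),$$

$$v^m\rightharpoonup u\ \text{in }L^8(\mathbb R;V(\Omega)),\qquad v^m\to u\ \text{in }L^2_{\rm loc}(\mathbb R^4).$$

The limit $M$ is nonnegative, vanishes outside $\Omega$, and satisfies $\int M\le\delta/2$.

If $\zeta^m\rightharpoonup\zeta$ in $H^1$, then $\zeta^m\to\zeta$ in $L^3_{\rm loc}$, and so

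$$\int M^m\zeta^m\cdot\psi_j\,dx\to\int M\zeta\cdot\psi_j\,dx\qquad\text{for every }j.\tag{28}$$

With $\zeta^m=\xi^m$ we can pass to the limit in (9). This shows that $\xi=\Pi u_0$ for the pair $(V(\Omega),M)$.

Now take $\varphi=\psi_j$ in (18), multiply by $\theta\in C_c^\infty([0,T))$ and integrate by parts. The friction term converges by (28) with $\zeta^m=\int_0^T\theta v^m\,dt$. The nonlinear term converges by (4) and the strong local convergence. We obtain

$$\int_0^T\Big(-(u,\varphi)\theta'+\big[a(u,\varphi)+b(u,u,\varphi)-(f,\varphi)\big]\theta\Big)\,dt=(\Pi u_0,\varphi)\,\theta(0)$$

for $\varphi=\psi_j$. Since $M\in L^{3/2}$, this extends by density to every $\varphi\in V(\Omega)$.

We have $u\in L^8(0,T;V(\Omega))\subset X_T$. The identity above then gives $u'\in L^2(0,T;V(\Omega)^*)$, so that $u\in C([0,T];H)$ and $u(0)=\Pi u_0$. Thus $u$ is a strong solution on $(0,T)$, and Lemma 6 provides a global one. ∎

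## 6. Global solutions in the perforated domain

We can now replace the friction by balls. By a Leray–Hopf solution in $\Omega$ we mean a weakly continuous $u\in L^\infty(0,\infty;L^2)$, belonging to $L^2(0,T;V(\Omega))$ for every finite $T$, which satisfies (5) with $M=0$ for $\varphi\in\mathcal V(\Omega)$ and obeys the energy inequality from time zero.

**Theorem 2.** *Let $\Omega\subset\mathbb R^3$ be any nonempty open set, and let $u_0\in V(\Omega)$ and $f\in\mathcal F$.*

*i) For every $\varepsilon>0$ there is an obstacle $\mathcal B$ in $\Omega$ with the following properties. If $\Pi$ is the $H^1$-orthogonal projection onto $V(\Omega\setminus\mathcal B)$, then*

$$r(\mathcal B)<\varepsilon,\qquad d(\Omega\setminus\mathcal B,\Omega)<\varepsilon,\qquad\|\Pi u_0-u_0\|_{H^1}<\varepsilon ,$$

*and the Navier–Stokes equations in $\Omega\setminus\mathcal B$ have a global strong solution with data $(\Pi u_0,f)$. They also have one for all data near $(\Pi u_0,f)$ in $V(\Omega\setminus\mathcal B)\times\mathcal F$.*

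*ii) Let $u_n$ be such solutions for a sequence $\varepsilon_n\to0$. Then a subsequence converges to a Leray–Hopf solution in $\Omega$ with data $(u_0,f)$. The convergence is weak in $L^2$ at every time, and strong in $L^2_{\rm loc}(\mathbb R^3\times[0,\infty))$.*

*Proof.* i) By (10) there is $\gamma\in(0,\varepsilon)$ such that $\|\Pi u_0-u_0\|_{H^1}<\varepsilon$ for every pair within distance $\gamma$ of $\Omega$. By Lemma 3 there is $\delta\in(0,\varepsilon)$ such that

$$d\big((V(\Omega),M),\Omega\big)<\gamma/2\qquad\text{whenever }\ 0\le M\in L^{3/2},\ \int M<\delta .$$

Let $M$ be given by Theorem 1 for this $\delta$, and approximate it in $L^1$ by nonnegative functions in $C_c(\Omega)$. By Lemmas 3 and 8, one of these, say $M'$, satisfies $\int M'<\delta$ and is such that the pair $(V(\Omega),M')$ has a global strong solution with data $(\Pi u_0,f)$.

Let $\mathcal B_h$ be the obstacles that Lemma 4 associates with $M'$. For small $h$ we have $r(\mathcal B_h)<\varepsilon$ and $d(\Omega\setminus\mathcal B_h,\Omega)<\gamma$. By Lemma 8, for small $h$ there is also a global strong solution in $\Omega\setminus\mathcal B_h$ with the projected data. The assertion about nearby data is Lemma 8 for a constant sequence of pairs.

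ii) The domains converge to $\Omega$. By (10), $\varphi_n=\Pi_n\varphi\to\varphi$ in $H^1$ for each $\varphi\in\mathcal V(\Omega)$. By (6), $u_n$ is bounded in $L^\infty(0,\infty;L^2)$, and in $L^2(0,T;V(\Omega))$ for every finite $T$. By (3), $u_n\otimes u_n$ is bounded in $L^{4/3}(0,T;L^2)$.

Equation (5) now shows that the functions $t\mapsto(u_n(t),\varphi_n)$ are equicontinuous. They differ from $(u_n(t),\varphi)$ by an amount that tends to zero uniformly in $t$. Each $u_n(t)$ lies in the $L^2$-closure of $\mathcal V(\Omega)$. The Arzelà–Ascoli theorem and a diagonal argument therefore give a subsequence and a weakly continuous $u$ such that $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$.

Let $B$ be a ball and $\lambda>0$. By Rellich's theorem there are finitely many $\zeta_j\in L^2(B)$ such that

$$\|w\|_{L^2(B)}^2\le\lambda\|w\|_{H^1}^2+\sum_j(w,\zeta_j)^2\qquad\text{for all }w\in H^1.$$

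Applying this to $u_n(t)-u(t)$ shows that $u_n\to u$ in $L^2(B\times(0,T))$.

We can now pass to the limit in (5), tested with $\varphi_n$. In the nonlinear term we use that $(u_n\otimes u_n,\nabla(\varphi_n-\varphi))\to0$ in $L^1(0,T)$ and that $\varphi$ has compact support. Finally, $u_n(0)\to u_0$ strongly. The energy equality for $u_n$ and weak lower semicontinuity give the energy inequality for $u$. ∎

**Remark 1.** Take $\Omega=\mathbb R^3$ and $u_0=0$, and let $f\in C_c^\infty(\mathbb R^3\times(0,\infty))$ be the force of Lei & Ren (2026, Corollary 1.3), under which the velocity becomes unbounded at time $1$. With the same force, and again starting from rest, the flow outside suitable balls of arbitrarily small total radius is smooth for all time. In particular, the obstacle in Theorem 2 cannot in general be empty.

The obstacle in Theorem 2 depends on the data. With countably many balls, one obstacle serves generic data.

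**Theorem 3.** *Let $\Omega\subset\mathbb R^3$ be a nonempty open set, and let $\varepsilon>0$ and $f_*\in\mathcal F$. There is an at most countable family of disjoint closed balls $B_i\subset\Omega$, with $\sum_ir_i<\varepsilon$, such that the space*

$$W_\infty=\{v\in V(\Omega):v=0\text{ a.e. in every }B_i\}$$

*has the following properties.*

*i) It is infinite-dimensional, and $d((W_\infty,0),\Omega)<\varepsilon$.*

*ii) The data $(w,f)$ for which the pair $(W_\infty,0)$ has a global strong solution form an open dense subset of $W_\infty\times\mathcal F$.*

*iii) For the fixed force $f_*$, for instance $f_*=0$, the initial velocities that give a global strong solution form an open dense subset of $W_\infty$.*

*Proof.* Choose a countable dense subset of $V(\Omega)$, and a countable dense subset of $\mathcal F$ containing $f_*$. Enumerate their product as $(w^k,f^k)$, $k\ge1$.

Starting from $\Omega_0=\Omega$, we construct $\Omega_n=\Omega_{n-1}\setminus\mathcal B_n$, where $\mathcal B_n$ is an obstacle in $\Omega_{n-1}$. After each step we choose an $n$-dimensional subspace $Y_n$ of $V(\Omega_n)$. With $\Pi_n$ the projection onto $V(\Omega_n)$, we require the following.

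(a) $r(\mathcal B_n)<2^{-n}\varepsilon$ and $d(\Omega_n,\Omega_{n-1})<2^{-n}\varepsilon$.

(b) For $k\le n$ there is a global strong solution $u_n^k$ in $\Omega_n$ with data $(\Pi_nw^k,f^k)$.

(c) For $k<n$ we have $\|u_n^k-u_{n-1}^k\|_X\le2^{-n}$.

(d) For $k<n$ and $v\in Y_k$ we have $\|(\Pi_n-\Pi_{n-1})v\|_{H^1}\le2^{-n}\|v\|_{H^1}$.

To carry out step $n$, apply Theorem 2 in $\Omega_{n-1}$ to the data $(\Pi_{n-1}w^n,f^n)$. Since $\Pi_n\Pi_{n-1}=\Pi_n$, this gives (a), and (b) for $k=n$, with $d(\Omega_n,\Omega_{n-1})$ as small as we wish. If this distance is small enough, Lemma 8 gives (b) and (c) for the finitely many $k<n$, and (10) gives (d).

Let $(B_i)$ be the family of all the balls used. By Lemma 1, $W_\infty=\bigcap_nV(\Omega_n)$. Orthogonal projections onto a decreasing sequence of closed subspaces converge strongly to the projection $\Pi_\infty$ onto their intersection. Since $R_n=\Pi_n(I-\Delta)^{-1}$, it follows that $\Omega_n\to(W_\infty,0)$. The bounds on the radii and on the distance follow from (a). By (d), $\|\Pi_\infty v-v\|_{H^1}\le2^{-k}\|v\|_{H^1}$ on $Y_k$. Thus $\Pi_\infty$ is injective on every $Y_k$, which proves i).

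By (c), $u_n^k$ converges in $X$ to some $u^k$ as $n\to\infty$. Lemma 7 allows us to pass to the limit in

$$u_n^k=S_n(\Pi_nw^k,f^k)+L_n(u_n^k\otimes u_n^k).$$

By (7), $u^k$ is a global strong solution for $(W_\infty,0)$ with data $(\Pi_\infty w^k,f^k)$. Since $\Pi_\infty$ maps $V(\Omega)$ continuously onto $W_\infty$, this proves the density in ii) and iii). Openness follows from Lemma 8 for a constant sequence of pairs. ∎

**Remark 2.** The set $\Omega\setminus\bigcup_iB_i$ need not be open, and the equations in Theorem 3 are understood in the variational form (5). The theorem also gives a statement about the finitely perforated domains $\Omega_n$. The data $(u_0,f)\in V(\Omega)\times\mathcal F$ for which $(\Pi_\infty u_0,f)$ gives a global strong solution form an open dense set. By Lemma 8, for every such datum the solution in $\Omega_n$ with data $(\Pi_nu_0,f)$ is global for all large $n$. Moreover, the first $n$ steps of the construction show that one finite obstacle can serve any $n$ prescribed data.

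## 7. Conclusion

We have shown that, for any initial velocity in $V(\Omega)$ and any force in $\mathcal F$, the three-dimensional Navier–Stokes equations have a global strong solution once finitely many balls of arbitrarily small total radius are removed from the domain. The balls disappear in the limit, so that at least one Leray–Hopf solution is a limit of global strong solutions of the unmodified equations. Outside a suitable countable family of balls, global regularity holds for an open dense set of data.

The construction gives no bound on the number of balls, and their positions depend on the whole evolution through (20). We do not know whether the sum of the radii can be replaced by $\sum_ir_i^{s}$ for some $s<1$, or whether a small smooth deformation of $\partial\Omega$ can have the same effect as interior obstacles. Theorem 3 also leaves open whether regular initial velocities are dense in $H^1$ for a fixed smooth domain.
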